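\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{Reflection positivity and conformal blocks in non-integer dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positivity in Euclidean field theory when the dimension $d$ is a real parameter. If $d>2$ is not an integer, then no scalar theory with the cluster property and a non-constant two-point function is reflection positive. Nevertheless the conformal blocks, which are Harish-Chandra series of type $BC_2$, have nonnegative radial expansions for every real $d\geq 2$. They all have nonnegative expansions in the blocks of a lower real dimension $d'\geq 2$ if and only if $d-d'\geq 1$.
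\end{abstract}

\maketitle

\section{Introduction}

Since the work of Wilson and Fisher, the dimension $d$ of a Euclidean field theory has been treated as a continuous parameter. The conformal bootstrap, which rests on positivity, has also been applied for non-integer $d$, see \cite{ES}. But for such $d$ there is no rotation group and no Hilbert space from which positivity could be derived. This raises two problems. Can a theory in non-integer dimension be reflection positive? And do the conformal blocks keep the positivity properties which they have for integer $d$?

Hogervorst, Rychkov and van Rees \cite{HRR} found states of negative norm in the free scalar theory and at the Wilson-Fisher fixed point. Binder and Rychkov \cite{BR} proved that conformal theories with a categorical symmetry, such as $O(n)$ for non-integer $n$, are not unitary. As to the blocks, two facts are known for integer $d$. Their expansion in the radial coordinate of \cite{HR} has nonnegative coefficients, and so does their expansion in the blocks of dimension $d-1$, for which an explicit formula was proposed in \cite{Ho}. Both facts come from unitary representations of the conformal group. The recursion which defines the radial coefficients for real $d$ contains terms of both signs. We know of no earlier proof that they are nonnegative for non-integer $d$, and of no positivity criterion for the reduction by a non-integer number of dimensions.

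Here we settle the first problem for all scalar theories with the cluster property, conformal or not: if the two-point function is not constant, reflection positivity in dimension $d>2$ forces $d$ to be an integer (Theorem \ref{nogo}). The mechanism, a factorized correlation function combined with an antisymmetrizer of negative trace, is that of \cite{HRR} and \cite{BR}. We settle the second problem for scalar fields of equal scaling dimension. The radial coefficients are nonnegative for all real $d\geq 2$ (Theorem \ref{radial}), and this range cannot be enlarged. The reduction from $d$ to $d'\in[2,d)$ preserves positivity exactly when $d-d'\geq 1$ (Theorem \ref{reduction}). For smaller steps it fails for the block of the stress tensor.

The proofs for the blocks express the geometric cases in terms of Gram matrices of fixed size, in which the dimension is only a parameter, and then continue in this parameter. This technique was used for product formulas in \cite{Ro} and \cite{RR}. We combine it with the Casimir and continuity arguments for contravariant forms from \cite{Ja} and \cite{EHW}. The condition on $d-d'$ is a Wallach condition; a similar one appears for Sonine formulas in \cite{RV}.

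Section \ref{sec_fischer} introduces the Fischer product in real dimension. In Section \ref{sec_blocks} we define the blocks and describe them for integer $d$. Section \ref{sec_radial} contains the continuation and the positivity of the radial expansion. Dimensional reduction is treated in Section \ref{sec_red}, and reflection positivity in Section \ref{sec_rp}.

\section{The Fischer product in real dimension}\label{sec_fischer}

For an integer $a\geq N$, the real $O(a)$-invariant polynomials in $y_1,\ldots,y_N\in\RR^a$ form a polynomial ring $\PP_N$ in the variables $y_i\cdot y_j$, $i\leq j$. This ring does not depend on $a$. The Fischer product is
\[ [f,g]_a:=\bigl(f(\partial)g\bigr)(0),\qquad f,g\in\PP_N.\]
For monomials $f,g$ it is a sum of complete contractions of Kronecker symbols, each of which is a power of $a$. So $[f,g]_a$ is a polynomial in $a$, and this defines it for all real $a$. For the same reason, any invariant operator which is built from multiplications, derivatives and Kronecker symbols acts on $\PP_N$ with matrix entries polynomial in $a$.

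\begin{lemma}\label{fischer}
If $a>1$, then $[\cdot,\cdot]_a$ is positive definite on $\PP_2$. On the polynomials of degree at most one in $y_2$ it is positive definite for all $a>0$.
\end{lemma}

\begin{proof}
Under $GL(2,\RR)$ we have the decomposition $\PP_2=\bigoplus_{\lambda_1\geq\lambda_2\geq0}\PP_\lambda$, where $\PP_\lambda$ consists of multiples of $\det(y_i\cdot y_j)^{\lambda_2}$; see \cite{FK}, Chapter XI. For an integer $a\geq2$, the reproducing kernel of $[\cdot,\cdot]_a$ is given by James' formula (\cite{Mu}, Theorem 7.4.1):
\[ \int_{O(a)}e^{\tr(y^Tuz)}du=\sum_\lambda\frac{C_\lambda(y^Ty\,z^Tz)}{4^{|\lambda|}\,|\lambda|!\,\bigl(\frac a2\bigr)_{\lambda_1}\bigl(\frac{a-1}2\bigr)_{\lambda_2}},\qquad y,z\in\RR^{a\times 2}.\]
The zonal polynomial $C_\lambda(y^Ty\,z^Tz)$ belongs to $\PP_\lambda\otimes\PP_\lambda$ and is independent of $a$. Hence the $\PP_\lambda$ are orthogonal, and on $\PP_\lambda$ the Fischer product is $(\frac a2)_{\lambda_1}(\frac{a-1}2)_{\lambda_2}$ times a fixed inner product. These are polynomial identities in $a$, so they hold for all real $a$. This proves the first assertion. The polynomials in the second assertion only have components with $\lambda_2=0$.
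\end{proof}

\section{Conformal blocks}\label{sec_blocks}

Let $d\geq2$ be real, and let $R_j=R_j^d$ be the Gegenbauer polynomials of index $\frac d2-1$, normalized by $R_j(1)=1$. We use the radial coordinate $re^{i\varphi}$ of \cite{HR} and write $\eta=\cos\varphi$, $E=r\partial_r$. In this coordinate the Casimir operator of \cite{DO} is $L_0-L_1$, where
\begin{align*}
L_0&=E(E-d)-\partial_\varphi^2-(d-2)\cot\varphi\,\partial_\varphi,\\
L_1&=\sum_{k\geq1}r^{2k}\bigl(2(d-2)E+4\cos(2k\varphi)E+4\sin(2k\varphi)\partial_\varphi\bigr).
\end{align*}
It is a Heckman-Opdam Laplacian of type $BC_2$ in which $d-2$ is one of the multiplicities, see \cite{IS}.

Fix an integer $\ell\geq0$, the spin, and put
\[\Delta_*:=\ell+d-2\quad(\ell\geq1),\qquad \Delta_*:=\tfrac12(d-2)\quad(\ell=0).\]
We call $(\Delta,\ell)$ \emph{admissible} in dimension $d$ if $\Delta\geq\Delta_*$, with strict inequality for $\ell=0$. These are the usual unitarity bounds, except that we omit the scalar endpoint, where the block has a pole if $d>2$.

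For $m\geq1$ let $\Lambda_m$ be the set of integer pairs $\mu_1\geq\mu_2\geq0$ with $|\mu_1-\ell|+\mu_2\leq m$, where $\mu=0$ is left out if $(\ell,m)=(0,1)$. Put
\[ c(\mu):=\mu_1(\mu_1+d-2)+\mu_2(\mu_2+d-4),\qquad
\kappa_{m,\mu}:=m(2\Delta+m-d)+c(\mu)-c(\ell).\]
Here and below, $j$ stands for the pair $(j,0)$.

\begin{lemma}\label{kappa}
Let $d\geq2$, let $(\Delta,\ell)$ be admissible and $\mu\in\Lambda_m$. Then $\kappa_{m,\mu}>0$, except possibly when $m=1$ and $\Delta=\Delta_*$.
\end{lemma}

\begin{proof}
Put $j=\mu_1-\mu_2\geq\max(\ell-m,0)$. Then $c(\mu)-c(j)=2\mu_2(\mu_1+d-3)\geq0$, and $c(j)$ increases with $j$. For $m\leq\ell$ we obtain
\[\kappa_{m,\mu}\geq m(2\Delta+m-d)+c(\ell-m)-c(\ell)=2m(\Delta-\Delta_*+m-1).\]
For $m>\ell\geq1$ we have $\kappa_{m,\mu}>\ell(2\Delta+\ell-d)-c(\ell)=2\ell(\Delta-d+1)\geq0$. Finally let $\ell=0$. Then $\kappa_{1,1}=2\Delta>0$, and $\kappa_{m,\mu}\geq m(2\Delta+2-d)>0$ for $m\geq2$.
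\end{proof}

\begin{definition}
For admissible $(\Delta,\ell)$, the conformal block is the series
\begin{equation}\label{block}
g^d_{\Delta,\ell}(r,\eta)=\sum_{n=0,2,4,\ldots}\ \sum_{|j-\ell|\leq n}B_{n,j}\,r^{\Delta+n}R_j(\eta),\qquad B_{0,\ell}=1,
\end{equation}
which solves
\begin{equation}\label{casimir}
\bigl(L_0-\Delta(\Delta-d)-c(\ell)\bigr)g=L_1g.
\end{equation}
\end{definition}

The left side of \eqref{casimir} multiplies $B_{n,j}$ by $\kappa_{n,j}$. The $k$-th term of $L_1$ changes $j$ by at most $2k$, because $\eta$ and $(1-\eta^2)\partial_\eta$ change it by one. By Lemma \ref{kappa}, the $B_{n,j}$ are therefore uniquely determined. They are rational in $(\Delta,d)$ and continuous on the admissible set. All identities between blocks will be understood coefficientwise.

\begin{example}\label{leveltwo}
For $n=2$ the recursion reads
\[\sum_j\kappa_{2,j}B_{2,j}R_j=\bigl(2(d-4)\Delta+8\Delta\eta^2-8\eta(1-\eta^2)\partial_\eta\bigr)R_\ell .\]
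We have
\[R_2=\frac{d\eta^2-1}{d-1},\qquad R_4=\frac{(d+2)(d+4)\eta^4-6(d+2)\eta^2+3}{d^2-1},\]
and the $R_0$-coefficients of $\eta^2$ and $\eta^4$ are $\frac1d$ and $\frac3{d(d+2)}$. This gives
\begin{equation}\label{B20}
B_{2,0}=\frac{\Delta(d-2)^2}{d(2\Delta+2-d)}\quad(\ell=0),\qquad
B_{2,0}=\frac{4(\Delta-d)}{d(d+2)(\Delta-d+1)}\quad(\ell=2).
\end{equation}
For the stress tensor $(\Delta,\ell)=(d,2)$, a comparison of the leading coefficients and of the values at $\eta=1$ gives
\begin{equation}\label{stress}
B_{2,0}=0,\qquad B_{2,2}=\frac{d(d-2)}{d+4},\qquad B_{2,4}=\frac{2d(d+1)}{(d+3)(d+4)}.
\end{equation}
\end{example}

In the rest of this section $d\geq5$ is an integer. We recall how the block arises from a generalized Verma module (\cite{DO}, \cite{HR}). We include the proofs, since we need the formulas in a particular form.

Let $\HH_\ell$ be the space of harmonic polynomials in $\eps\in\RR^d$ which are homogeneous of degree $\ell$. Put $M=\RR[p]\otimes\HH_\ell=\bigoplus_nM_n$, graded by the degree in $p\in\RR^d$. Write $\partial_i=\partial/\partial p_i$. The conformal Lie algebra acts on $M$ by
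\begin{gather*}
P_i=p_i,\qquad D=\Delta+p\cdot\partial,\qquad
L_{ik}=p_i\partial_k-p_k\partial_i+\eps_i\partial_{\eps_k}-\eps_k\partial_{\eps_i},\\
K_i=2(\Delta+p\cdot\partial)\partial_i-p_i\,\partial\cdot\partial+2\sum_k(\eps_k\partial_{\eps_i}-\eps_i\partial_{\eps_k})\partial_k ,
\end{gather*}
with $[K_i,P_k]=2\delta_{ik}D-2L_{ik}$. The contravariant form $\langle\cdot,\cdot\rangle$ is the symmetric bilinear form on $M$ which is the Fischer product on $M_0$ and for which $P_i$ and $K_i$ are adjoint. It is $O(d)$-invariant, and the $M_n$ are orthogonal. On $M_n$ it is a polynomial in $\Delta$, whose leading term is $(2\Delta)^n$ times the Fischer product in $(p,\eps)$. With $\Omega=-\sum_{i<k}L_{ik}^2$, the formulas above give
\begin{equation}\label{PK}
\sum_iP_iK_i=n(2\Delta+n-d)+\Omega-c(\ell)\quad\text{on }M_n.
\end{equation}

\begin{lemma}\label{radical}
Let $\Delta\in\mathbb C$. If $\langle\cdot,\cdot\rangle$ is degenerate on $M_n$, then $\kappa_{m,\mu}=0$ for some $1\leq m\leq n$ and $\mu\in\Lambda_m$. For $\Delta>\Delta_*$ the form is positive definite.
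\end{lemma}

\begin{proof}
Let $m$ be the lowest level with a nonzero radical. This radical is annihilated by all $K_i$. Let $\mu$ be a highest weight of $SO(d)$ which occurs in it. Then $\mu$ is the sum of $(\ell,0,\ldots,0)$ and a weight of the $m$-th symmetric power of $\mathbb C^d$. It has at most two nonzero entries, since $M$ consists of polynomials in two vectors. Thus $\mu\in\Lambda_m$; for $\ell=0$, note that $M_1=\RR^d$. Now $\Omega$ acts on this type by $c(\mu)$, and \eqref{PK} gives $\kappa_{m,\mu}=0$. The form on $M_n$ is positive definite for large $\Delta$, and by Lemma \ref{kappa} it remains so for $\Delta>\Delta_*$.
\end{proof}

For a unit vector $e\in\RR^d$ put $\sigma_e=2ee^T-I$. Together with $\mathfrak{so}(e^\perp)$, the operators $P_v-K_{\sigma_ev}$, $v\in\RR^d$, span a Lie algebra $\mathfrak h$. By the Poincar\'e-Birkhoff-Witt theorem, $M$ is the $\mathfrak h$-module induced from the $\mathfrak{so}(e^\perp)$-module $\HH_\ell$. So there is a unique linear functional $\Phi_e$ on $M$ with
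\begin{equation}\label{Phi}
\Phi_e(h)=h(e)\quad(h\in M_0),\qquad \Phi_e(P_vu)=\Phi_e(K_{\sigma_ev}u)\quad(u\in M).
\end{equation}
It is the three-point function with two scalar fields at $\pm e$. It vanishes on odd levels and depends $O(d)$-equivariantly on $e$. For $\Delta>\Delta_*$ let $w_{e,n}\in M_n$ be the vector representing $\Phi_e$ on $M_n$, and let $w_e$ be the formal sum of the $w_{e,n}$.

\begin{proposition}\label{geometric}
For $\Delta>\Delta_*$ and unit vectors $e,e'$ we have
\[\langle w_{e'},r^Dw_e\rangle=\|w_{e,0}\|^2\,g^d_{\Delta,\ell}(r,e\cdot e').\]
Moreover, $\|w_{e,0}\|^2B_{n,j}$ is the squared norm of the orthogonal projection of $w_{e,n}$ onto $\ker(\Omega-c(j))$.
\end{proposition}

\begin{proof}
Since $w_{e,n}$ is $O(e^\perp)$-invariant, it only has components of the types $\HH_j$, and $|j-\ell|\leq n$. By equivariance, the component of type $\HH_j$ contributes its squared norm times $R_j(e\cdot e')$ to $\langle w_{e',n},w_{e,n}\rangle$. Hence $F=\langle w_{e'},r^Dw_e\rangle$ is a multiple of a series of the form \eqref{block}, and it remains to verify \eqref{casimir}.

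Write $\sigma=\sigma_e$, $\sigma'=\sigma_{e'}$, and consider the matrices with entries
\begin{align*}
A_{ik}&=\langle K_iw_{e'},r^DK_kw_e\rangle,\\
C_{ik}&=\langle w_{e'},r^D[K_i,P_k]w_e\rangle=2\delta_{ik}EF+2(e_ie'_k-e_ke'_i)\partial_\eta F.
\end{align*}
By \eqref{PK}, the left side of \eqref{casimir} for $F$ equals $r\tr A$. By \eqref{Phi} we have $K_vw_e=P_{\sigma v}w_e$, and likewise for $e'$. Inserting this into $A$ and commuting, we find
\[A=r\,T(C^T)+r^2\,T(A),\qquad\text{where } T(X):=\sigma'X^T\sigma.\]
The matrix $U=\sigma'\sigma$ is the rotation by $2\varphi$ in the plane of $e,e'$, and $\tr(U^kT(X))=\tr(U^{k+1}X)$. Therefore
\[r\tr A=\sum_{k\geq1}r^{2k}\tr(U^kC^T).\]
This equals $L_1F$, because $\tr U^k=d-2+2\cos2k\varphi$ and $e\cdot U^ke'-e'\cdot U^ke=-2\sin\varphi\,\sin2k\varphi$.
\end{proof}

\section{Positivity of the radial expansion}\label{sec_radial}

The space $M_n$ depends on $d$. We pass to subspaces of invariants which do not. Let $s\in\{1,2\}$ and $a=(a_1,\ldots,a_s)$, and put $d=1+a_1+\cdots+a_s$. We call $a$ \emph{geometric} if all $a_i$ are integers $\geq4$. In this case we split
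\[\RR^d=\RR e\oplus\RR^{a_1}\oplus\cdots\oplus\RR^{a_s}\]
and let $V_n\subseteq M_n$ be the space of vectors fixed by $O(a_1)\times\cdots\times O(a_s)$. It contains $w_{e,n}$. The invariant polynomials in $(p,\eps)$ form the ring $\RR[p_0,\eps_0]\otimes\PP_2^{\otimes s}$, where $p_0=p\cdot e$ and $\eps_0=\eps\cdot e$.

Take the monomials in this ring which have bidegree $(n,\ell)$ and degree at most one in $\eps_0$, and apply the harmonic projection
\[\sum_{k\leq\ell/2}\frac{(-1)^k\,|\eps|^{2k}(\partial_\eps\cdot\partial_\eps)^k}{4^k\,k!\,\prod_{i=1}^k(\ell+\frac d2-1-i)}.\]
This gives a basis $f_1,\ldots,f_N$ of $V_n$, with $N$ independent of $a$. The $f_i$ make sense for all real $a$ with $d\geq2$. They remain linearly independent, because they are congruent to the chosen monomials modulo $|\eps|^2$.

By the contraction argument of Section \ref{sec_fischer}, the entries of
\[S=\bigl(\langle f_i,f_k\rangle\bigr)_{i,k},\qquad \phi=\bigl(\Phi_e(f_i)\bigr)_i\]
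are polynomial in $\Delta$ and rational in $a$, with no poles for $d\geq2$. For $\phi$, one applies \eqref{Phi} repeatedly. This defines $S$ and $\phi$ for real $a$. Let $\mathcal O$ be the open set of real $(\Delta,a)$ with $\Delta>\Delta_*$, $a_1>1$ and, if $s=2$,
\[a_2>1\quad(\ell\geq2),\qquad a_2>0\quad(\ell\leq1).\]

\begin{proposition}\label{definite}
The matrix $S$ is positive definite on $\mathcal O$.
\end{proposition}

\begin{proof}
The leading term of $S$ is $(2\Delta)^n$ times the Gram matrix of the $f_i$ with respect to a tensor product of Fischer products. By Lemma \ref{fischer}, this Gram matrix is positive definite for the $a$ under consideration. So $S$ is positive definite for large $\Delta$, and it suffices to show that $\det S\neq0$ on $\mathcal O$.

Put $Q=\prod_{m=1}^n\prod_{\mu\in\Lambda_m}\kappa_{m,\mu}$. For geometric $a$, the space $V_n$ is orthogonal to the other isotypic components of $M_n$. By Lemma \ref{radical}, every complex zero $\Delta$ of $\det S$ is then a zero of $Q$, and so $\det S$ divides $Q^{nN}$. Now divide $Q^{nN}$ by $\det S$ as polynomials in $\Delta$ over $\RR(a)$. The remainder vanishes for all geometric $a$, hence identically. The quotient has no poles on $\mathcal O$, since the leading coefficient of $\det S$ does not vanish there. As $Q>0$ on $\mathcal O$ by Lemma \ref{kappa}, the assertion follows.
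\end{proof}

\begin{lemma}\label{transfer}
Let $X_1,\ldots,X_k$ be operators on $V_n$ whose matrices are rational in $(\Delta,a)$, and let $b$ be a rational function of $(\Delta,a)$. Suppose that for geometric $a$ and $\Delta>\Delta_*$, the number $\|w_{e,0}\|^2\,b$ is the squared norm of the orthogonal projection of $w_{e,n}$ onto $\bigcap_i\ker X_i$. Then $b\geq0$ on a dense subset of $\mathcal O$.
\end{lemma}

\begin{proof}
Let the columns of $Z$ be a basis of the common kernel over $\RR(\Delta,a)$. Outside a proper algebraic subset, they specialize to a basis of the common kernel. At the remaining geometric points, the squared norm in question is
\[\phi^TZ\,(Z^TSZ)^{-1}Z^T\phi .\]
This is a rational function, and by Proposition \ref{definite} it is nonnegative on a dense open subset of $\mathcal O$. The case $n=0$, $Z=I$ shows that $\|w_{e,0}\|^2$ extends to a rational function which is positive on a dense open subset of $\mathcal O$. The geometric points are Zariski dense, so $b$ is the quotient of these two functions.
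\end{proof}

\begin{theorem}\label{radial}
Let $d\geq2$ be real and $(\Delta,\ell)$ admissible. Then all coefficients $B_{n,j}$ of $g^d_{\Delta,\ell}$ are nonnegative.
\end{theorem}

\begin{proof}
Take $s=1$ and $a_1=d-1$. By Proposition \ref{geometric}, we may apply Lemma \ref{transfer} with $X_1=\Omega-c(j)$ and $b=B_{n,j}$. Hence $B_{n,j}\geq0$ on a dense subset of $\{d>2,\ \Delta>\Delta_*\}$. Continuity gives the rest.
\end{proof}

\begin{remark}
The bound $d\geq2$ is sharp. Formula \eqref{stress} remains valid for $1<d<2$, and there $B_{2,2}<0$.
\end{remark}

\section{Dimensional reduction}\label{sec_red}

\begin{theorem}\label{reduction}
Let $2\leq d'<d$ be real, and let $(\Delta,\ell)$ be admissible in dimension $d$. There is a unique expansion
\begin{equation}\label{red}
g^d_{\Delta,\ell}=\sum_{n=0,2,4,\ldots}\ \sum_{j=0}^{\ell}A_{n,j}\,g^{d'}_{\Delta+n,\,j}.
\end{equation}
\begin{enumerate}
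\item[\rm(a)] If $d-d'\geq1$ or $\ell\leq1$, then all $A_{n,j}$ are nonnegative.
\item[\rm(b)] If $d-d'<1$ and $(\Delta,\ell)=(d,2)$, then $A_{2,0}<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
All pairs $(\Delta+n,j)$ with $j\leq\ell$ lie strictly above the bound $\Delta_*$ for dimension $d'$. We define the $A_{n,j}$ recursively by comparing the coefficients of $r^{\Delta+n}R^{d'}_j$, $j\leq\ell$, in \eqref{red}. They are rational in $(\Delta,d,d')$ and continuous on the admissible set.

Take $s=2$ and $a=(d'-1,d-d')$. Assume first that $a$ is geometric and $\Delta>\Delta_*$, and identify $\RR^{d'}$ with $\RR e\oplus\RR^{a_1}$. The space
\[W_n=\{u\in M_n:\ K_iu=0\text{ for all }i\leq d'\}\]
is the orthogonal complement of $\sum_{i\leq d'}P_iM_{n-1}$. It is also the kernel of $X_1=\sum_{i\leq d'}P_iK_i$. Decompose each $W_n$ orthogonally into irreducible $O(d')$-modules. Under the conformal algebra of $\RR^{d'}$ they generate mutually orthogonal submodules, whose sum is $M$.

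By \eqref{Phi}, the restriction of $\Phi_e$ to such a submodule is determined by its values on the lowest level. These are $O(d'-1)$-invariant, so they vanish unless the lowest level is of some type $\HH_j$. Here $j\leq\ell$, because $\bigoplus_nW_n$ is isomorphic to $\RR[p_{d'+1},\ldots,p_d]\otimes\HH_\ell$. In this case the submodule is the generalized Verma module with parameters $(\Delta+n,j)$ in dimension $d'$, and $\Phi_e$ restricts to a multiple of its functional \eqref{Phi}. By equivariance, the factor is the same for all unit vectors in $\RR^{d'}$.

Now apply Proposition \ref{geometric} to $M$ and to each submodule, with $e'\in\RR^{d'}$. This gives \eqref{red}. It also shows that $\|w_{e,0}\|^2A_{n,j}$ is the squared norm of the projection of $w_{e,n}$ onto $\ker X_1\cap\ker X_2$, where
\[X_2=-\sum_{i<k\leq d'}L_{ik}^2-j(j+d'-2).\]
Both operators commute with $O(a_1)\times O(a_2)$, so the projection may be taken within $V_n$. Their matrices on $V_n$ are rational. Each coefficient of \eqref{red} is a rational identity, and hence \eqref{red} holds for all real parameters. Part (a) follows from Lemma \ref{transfer} and continuity.

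For (b) write $x=d'$ and $\delta=d-d'$. From Example \ref{leveltwo},
\[R_2^d=\frac{d(x-1)}{x(d-1)}R_2^{x}+\frac{\delta}{x(d-1)},\]
which gives $A_{0,2}$ and $A_{0,0}$. The $R_0^x$-coefficient of $R_4^d$ is $\frac{3\delta(\delta+2)}{x(x+2)(d^2-1)}$. We compare the coefficients of $r^{\Delta+2}R_0^x$ in \eqref{red}, using \eqref{stress} on the left and \eqref{B20}, in dimension $x$, on the right. The result is $A_{2,0}=\frac{d\,\delta}{x(d-1)}\,h(\delta)$ with
\begin{align*}
h(\delta)&=\frac{6(\delta+2)}{(x+2)(d+3)(d+4)}+\frac{d-2}{d+4}-\frac{4(x-1)}{x(x+2)(\delta+1)}-\frac{(x-2)^2}{x(x+2\delta+2)}\\
&=1-\frac{6(x+1)}{(x+2)(x+\delta+3)}-\frac{4(x-1)}{x(x+2)(\delta+1)}-\frac{(x-2)^2}{x(x+2\delta+2)}.
\end{align*}
For fixed $x\geq2$ the function $h$ is strictly increasing on $(0,\infty)$. Moreover $h(1)=0$, since
\[x(x+2)(x+4)=6x(x+1)+2(x-1)(x+4)+(x-2)^2(x+2).\]
Thus $A_{2,0}<0$ for $0<\delta<1$.
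\end{proof}

\begin{remark}
Consider a sum $\sum_ic_i\,g^d_{\Delta_i,\ell_i}$ of admissible blocks with $c_i\geq0$ which is finite at $(r,1)$. As $|R_j|\leq1$ on $[-1,1]$, Theorems \ref{radial} and \ref{reduction} show that it converges absolutely at $(r,\eta)$ for all $\eta\in[-1,1]$. They also show that it can be rearranged into a sum of the same kind in any real dimension $d'\in[2,d-1]$. The crossing equation does not involve the dimension. So a positive solution of the four-point bootstrap equation in dimension $d$ is also one in all these dimensions $d'$.
\end{remark}

\section{Reflection positivity}\label{sec_rp}

The blocks only involve Gram matrices of two vectors. Higher correlation functions involve larger ones, and we now show that this destroys positivity.

In non-integer dimension, correlation functions are given as functions of the mutual distances, and $d$ enters through the rule $\sum_i\delta_{ii}=d$; see \cite{HRR}. Accordingly, by a \emph{scalar theory} we mean a sequence of real smooth functions $S_n$ of $n$ distinct points of $\RR^\infty=\bigcup_m\RR^m$, invariant under Euclidean motions and under permutations of the points. It has the \emph{cluster property} if for every $v\neq0$,
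\[S_{m+n}(x_1,\ldots,x_m,x_1'+\lambda v,\ldots,x_n'+\lambda v)\to S_m(x)S_n(x')\qquad(\lambda\to\infty),\]
pointwise and together with all derivatives.

Let $d>2$. Split $\RR^\infty$ into a plane $\RR^2$, whose first coordinate is time, and its orthogonal complement. Let $\theta$ be the time reflection. An \emph{observable} is a pair $(x,f)$, where $x$ is a tuple of $n$ distinct points in $\RR^2$ with positive times and $f\in\PP_n$. It stands for the product of the fields at $x$, with the transverse differential operator $f(\partial)$ applied to it. Its squared norm in dimension $d$ is
\[N_d(x,f):=\bigl[\,f(y)f(y'),\ S_{2n}(\theta x+y,\,x+y')\,\bigr]_{d-2}.\]
Here $y,y'$ are tuples of transverse vectors, and $S_{2n}$ is replaced by a Taylor polynomial of sufficiently high order at $y=y'=0$, which belongs to $\PP_{2n}$.

For integer $d$, the inequalities $N_d(x,f)\geq0$ are part of the reflection positivity axiom of \cite{OS}. For real $d$ they are the same inequalities with the traces evaluated in dimension $d$. No other consequence of reflection positivity will be used.

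\begin{theorem}\label{nogo}
Let $d>2$ be real. Consider a scalar theory with the cluster property whose two-point function is not constant. If $N_d(x,f)\geq0$ for all observables with $2\lfloor d\rfloor$ points, then $d$ is an integer.
\end{theorem}

\begin{proof}
Write $S_2(x,x')=G(|x-x'|^2)$ and choose $t>0$ such that $\gamma:=-2G'(4t^2)\neq0$. Put $k=\lfloor d\rfloor$ and
\[f=\det\bigl(y_i\cdot y_{k+j}\bigr)_{i,j=1}^k\in\PP_{2k},\qquad x_i=(t,s_i),\quad s_1<\cdots<s_{2k}.\]
Then $N_d(x,f)$ is a finite linear combination of derivatives of $S_{4k}$, with coefficients independent of $x$. Let $s_{2k},s_{2k-1},\ldots,s_2$ tend to infinity, one after the other. By symmetry and the cluster property, $S_{4k}(\theta x+y,x+y')$ is replaced in the limit by
\[\prod_{i=1}^{2k}G\bigl(4t^2+|y_i-y_i'|^2\bigr).\]
The polynomial $f(y)f(y')$ is linear in each of its $4k$ vectors. So only the part of this product which is linear in each vector contributes, and this part is $\gamma^{2k}\prod_iy_i\cdot y_i'$. With $a=d-2$, the limit of $N_d(x,f)$ is therefore
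\begin{align*}
\gamma^{2k}[f,f]_a&=\gamma^{2k}\sum_{\pi,\tau}\operatorname{sgn}(\pi\tau)\,a^{\operatorname{cyc}(\pi^{-1}\tau)}\\
&=\gamma^{2k}\,k!\;a(a-1)\cdots(a-k+1),
\end{align*}
where $\pi,\tau$ run through the permutations of $k$ letters and $\operatorname{cyc}$ counts the cycles. Suppose that $d$ is not an integer. Then $a-k+1=d-\lfloor d\rfloor-1$ is negative, and all other factors are positive. Hence $N_d(x,f)<0$ for suitable finite $s_i$, a contradiction.
\end{proof}

\end{document}
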